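\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Hom}{\mathcal{H}om}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title{A short proof that minimal rational curves are Hecke curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Fix a smooth projective curve $C$ of genus $g\ge2$ over an algebraically closed field, a line bundle $\cL$ of degree $d$ on $C$, and an integer $r\ge2$ prime to $d$. The stable bundles of rank $r$ and determinant $\cL$ have a fine moduli space $M$, which is a smooth Fano variety. Degrees of curves in $M$ are measured by $-K_M$. Hwang asked which rational curves through a generic point of $M$ have the smallest degree \cite[Question 1]{Hw}. This note gives a simpler proof of Sun's answer, obtained in \cite{S1} for $g\ge4$ and in \cite{S2} for $g\ge3$.

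\begin{mainthm}[Sun]
Let $g\ge3$, and let $R\subset M$ be a rational curve through a generic point. Then $-K_M\cdot R\ge 2r$, with equality exactly when $R$ is a Hecke curve.
\end{mainthm}

A rational curve in $M$ comes from a bundle $E$ on $C\times\PP^1$, that is, from a family $(E_x)_{x\in\PP^1}$ of stable bundles. Sun expands its degree along the Harder--Narasimhan filtration of $E$ relative to the projection $f\colon C\times\PP^1\to C$. He bounds the second Chern classes of the torsion free quotients by induction on the rank, and distinguishes two cases according to the generic splitting type. Equality is then analysed through jumping lines and elementary transformations on the surface. The later accounts \cite[\S\S2--3]{S3} and \cite[\S1]{MT} use the same method.

Here one exact sequence replaces all of these steps. Put $V_k=f_*E(k)$, and twist $E$ so that $V_0$ is the first nonzero $V_k$. For every $x$ we have
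\[
0\to V_{k-1}\to V_k\to E_x .
\]
The additive function $\theta=d\cdot\rk-\,r\cdot\deg$ is nonnegative on subsheaves of $E_x$, so $\theta(V_k)$ is nondecreasing in $k$. For large $k$ it is half the degree of the curve, by Riemann--Roch. At the other end, $V_0$ is a proper subsheaf of \emph{every} $E_x$. On nonzero proper subsheaves of a generic bundle, $\theta$ is at least $r$, and it equals $r$ only in colength one. So the degree is at least $2r$, and in case of equality all the $E_x$ are Hecke modifications of the single bundle $V_0$.

From \cite{S1} we keep the use of Riemann--Roch on $C\times\PP^1$ and the final recognition of a Hecke curve by a family of kernels. The material of \S1, and the degree of a Hecke curve, go back to Narasimhan and Ramanan \cite{NR}; we include proofs. The idea of computing a degree from the direct image of a large twist of the family comes from the Positivity Lemma of Bayer and Macr\`i \cite[Lemma 3.3]{BM}. An inclusion $f_*E\subset E_x$ also occurs, for rank two families over an elliptic curve, in the proof of \cite[Proposition 4.3]{S3}. What we add is the comparison of the first direct image with the large ones (Proposition \ref{key}).

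\section{Hecke curves}

For a coherent sheaf $S$ on $C$, or a class in the Grothendieck group of $C$, set
\[
\theta(S)=d\rk S-r\deg S .
\]
Let $[W]\in M$. By stability, $\theta(S)\ge0$ for every subsheaf $S\subset W$. One calls $W$ \emph{$(1,1)$-stable} \cite{NR} if every subbundle $S$ with $0<\rk S<r$ satisfies $(\deg S+1)/\rk S<d/r$, that is, $\theta(S)>r$. Passing to saturations, we get the same inequality for all subsheaves of these ranks. A subsheaf of rank $r$ has $\theta(S)=r\cdot\operatorname{length}(W/S)$. Hence, if $W$ is $(1,1)$-stable and $0\ne S\subsetneq W$, then
\begin{equation}\label{gap}
\theta(S)\ge r,\quad\text{with equality only if } W/S\cong\cO_p \text{ for some } p\in C .
\end{equation}

\begin{lemma}\label{generic}
For $g\ge3$, the $(1,1)$-stable locus contains a dense open subset of $M$.
\end{lemma}

\begin{proof}
This is a standard dimension count. There are finitely many pairs of integers $(s,e)$ with $0<s<r$ and $0\le ds-re\le r$. Fix one; since $r\nmid ds$, we have $ds-re\le r-1$. The pairs $(W,S)$, with $[W]\in M$ and $S\subset W$ a subbundle of rank $s$ and degree $e$, form an open subscheme $Q$ of a relative Quot scheme over $M$. It suffices to show that $\dim Q<\dim M$.

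The bundle $G=\Hom(S,W/S)$ has rank $s(r-s)$ and degree $ds-re$. The tangent sequence of the Quot scheme \cite[Proposition 2.2.7]{HL} is the exact sequence
\[
0\to H^0(G)\to T_{(W,S)}Q\to T_{[W]}M\to H^1(G).
\]
Here $T_{[W]}M$ is the kernel of the trace on $H^1(\End\,W)$, and the last arrow is induced by $\End\,W\to G$. This arrow is onto, because the sheaf of traceless endomorphisms surjects onto $G$ and $H^1$ is right exact on a curve. Therefore
\[
\dim T_{(W,S)}Q-\dim M=\chi(G)=ds-re-s(r-s)(g-1)\le (r-1)-2(r-1)<0.\qedhere
\]
\end{proof}

Now let $W$ be $(1,1)$-stable, and let $V\subset W$ be a subsheaf with $W/V\cong\cO_p$. Write $P$ for the projective space of one-dimensional subspaces of the fibre $V_p$. For $l\in P$, the \emph{Hecke modification} $V^l$ is the dual of $\ker(V^\vee\to l^\vee\otimes\cO_p)$. Concretely, let $t$ be a local parameter at $p$ and $e_1,\dots,e_r$ a local frame of $V$ with $e_1(p)\in l$. Then $V^l$ equals $V$ away from $p$ and has the frame $t^{-1}e_1,e_2,\dots,e_r$ near $p$. By the theory of elementary divisors, every inclusion of $V$ in a bundle $W'$ with quotient $\cO_p$ has this form:
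\begin{equation}\label{recognize}
W'\cong V^l,\qquad l=\ker(V_p\to W'_p).
\end{equation}
In particular $W\cong V^{l_0}$ for $l_0=\ker(V_p\to W_p)$.

Each $V^l$ has determinant $\cL$. It is also stable: if $S\subset V^l$ and $0<\rk S<r$, then $S\cap V$ is a subsheaf of $W$ and has colength at most one in $S$, so $\theta(S)\ge\theta(S\cap V)-r>0$. The $V^l$ form a family $\cV$ on $C\times P$, the dual of $\ker\bigl(V^\vee\boxtimes\cO_P\to\cO_{\{p\}\times P}(1)\bigr)$. It fits into an exact sequence of $P$-flat sheaves
\begin{equation}\label{family}
0\to V\boxtimes\cO_P\to\cV\to\cO_{\{p\}\times P}(-1)\to0
\end{equation}
and defines a morphism $\psi_V\colon P\to M$, $l\mapsto[V^l]$. A \emph{Hecke curve} is the image $\psi_V(\cH)$ of a line $\cH\subset P$ through $l_0$, for some $W$ and $V$ as above. This is the definition used in \cite{Hw,S1}.

\section{Proof of the Main Theorem}

Let $\phi\colon\PP^1\to M$ be a morphism, and put $\deg\phi=\deg\phi^*T_M$. Let $E$ be a bundle on $C\times\PP^1$ inducing $\phi$, for instance the pullback of a universal bundle. Denote the projections to $C$ and $\PP^1$ by $f$ and $\pi$, and write
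\[
E_x=E|_{C\times\{x\}},\qquad E(k)=E\otimes\pi^*\cO_{\PP^1}(k),\qquad f_!E=[f_*E]-[R^1f_*E].
\]
All the twists $E(k)$ induce the same morphism $\phi$.

\begin{lemma}\label{degree}
For any $E$ inducing $\phi$, we have $\deg\phi=2\,\theta(f_!E)$.
\end{lemma}

\begin{proof}
Let $u$ and $h$ be the numerical classes of the fibres of $f$ and $\pi$. Then $u^2=h^2=0$, and $uh$ is the class of a point. Write $\ch E=r+(du+ah)+b\,uh$, so that
\[
\ch\End\,E=\ch E\cdot\ch E^\vee=r^2-2(ad-rb)\,uh .
\]
Stable bundles are simple, so $\pi_*\End\,E=\cO_{\PP^1}$. The bundle $\phi^*T_M$ is the kernel of the trace map from $R^1\pi_*\End\,E$ onto the trivial bundle $H^1(\cO_C)\otimes\cO_{\PP^1}$. Hence Grothendieck--Riemann--Roch for $\pi$ gives
\[
\deg\phi=\deg R^1\pi_*\End\,E=2(ad-rb).
\]
The same theorem for $f$, whose relative Todd class is $1+h$, shows that $f_!E$ has rank $a+r$ and degree $b+d$. Thus $\theta(f_!E)=d(a+r)-r(b+d)=ad-rb$.
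\end{proof}

\begin{corollary}\label{hecke}
In the notation of \S1, let $\lambda\colon\PP^1\to P$ be a morphism with $\lambda^*\cO_P(1)\cong\cO_{\PP^1}(m)$. Then $\deg(\psi_V\circ\lambda)=2rm$.
\end{corollary}

\begin{proof}
The pullback of \eqref{family} is $0\to f^*V\to E\to\cO_{\{p\}\times\PP^1}(-m)\to0$, where $E$ induces $\psi_V\circ\lambda$. So $f_!E=[V]+(1-m)[\cO_p]$ has rank $r$ and degree $d-m$, and $\theta(f_!E)=rm$.
\end{proof}

\begin{proposition}\label{key}
Let $\phi\colon\PP^1\to M$ be any morphism. After replacing $E$ by a twist, there are a nonzero bundle $V$ on $C$ and a map $f^*V\to E$ such that $V\to E_x$ is injective for every $x\in\PP^1$, and
\[
\deg\phi\ge2\,\theta(V).
\]
\end{proposition}

\begin{proof}
The sheaves $V_k=f_*E(k)$ are torsion free, hence locally free. The rank of $V_k$ is $h^0$ of $E(k)$ on the generic fibre of $f$, so $V_k=0$ for $k\ll0$ and $V_k\ne0$ for $k\gg0$. Twist $E$ so that $V_{-1}=0$ and $V:=V_0\ne0$, and take the evaluation map $f^*V\to E$.

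For any $x\in\PP^1$, applying $f_*$ to $0\to E(k-1)\to E(k)\to E_x\to0$ gives
\[
0\to V_{k-1}\to V_k\to E_x .
\]
For $k=0$ this says that $V\to E_x$ is injective. For every $k$ it embeds $V_k/V_{k-1}$ in the stable bundle $E_x$, so $\theta(V_k)\ge\theta(V_{k-1})$. For $k\gg0$ we have $R^1f_*E(k)=0$ by Serre vanishing, and Lemma \ref{degree} applied to $E(k)$ gives $\deg\phi=2\,\theta(V_k)\ge2\,\theta(V)$.
\end{proof}

By Lemma \ref{generic}, the next statement implies the Main Theorem.

\begin{theorem}
Let $R\subset M$ be a rational curve through a point $[W]$ with $W$ $(1,1)$-stable. Then $-K_M\cdot R\ge2r$, with equality exactly when $R$ is a Hecke curve.
\end{theorem}

\begin{proof}
Let $\phi\colon\PP^1\to R\subset M$ be the normalization, and take $E$ and $V$ as in Proposition \ref{key}. Choose $x_0$ with $E_{x_0}\cong W$, so that $0\ne V\subset W$. If $V=W$, each $V\to E_x$ is an injection between bundles of the same rank and degree, hence an isomorphism. This is impossible because $\phi$ is not constant. So \eqref{gap} applies to $V$, and
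\[
-K_M\cdot R=\deg\phi\ge2\,\theta(V)\ge2r .
\]

Suppose that equality holds. By \eqref{gap}, $W/V\cong\cO_p$ for some $p$, so $V$ has rank $r$ and determinant $\cL(-p)$. For each $x$, the quotient $E_x/V$ then has length one. Its support $q$ satisfies $\cO_C(q)\cong\cL\otimes(\det V)^{-1}\cong\cO_C(p)$, so $q=p$ since $g>0$. Thus the map of bundles
\[
V_p\otimes\cO_{\PP^1}\to E|_{\{p\}\times\PP^1}
\]
has constant rank $r-1$. Its kernel is a line subbundle and defines a morphism $\lambda\colon\PP^1\to P$ with $\lambda(x_0)=l_0$. By \eqref{recognize}, $E_x\cong V^{\lambda(x)}$ for all $x$, that is, $\phi=\psi_V\circ\lambda$. As $\deg\phi=2r$, Corollary \ref{hecke} gives $\lambda^*\cO_P(1)\cong\cO_{\PP^1}(1)$. So $\lambda(\PP^1)$ is a line through $l_0$, and $R$ is a Hecke curve.

Conversely, let $R=\psi_V(\cH)$ be a Hecke curve. The morphism $\psi_V|_{\cH}$ has degree $2r$ by Corollary \ref{hecke}, so its image satisfies $-K_M\cdot R\le2r$. The lower bound proved above forces equality.
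\end{proof}

\end{document}
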